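\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\eps}{\epsilon}

\title{A short proof of the shape differentiability\\ of the Hardy constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Barbatis and Lamberti proved that the $L^p$ Hardy constant of a
bounded $C^2$ domain, when smaller than $((p-1)/p)^p$, is Fr\'echet
differentiable under $C^2$ deformations, and they computed its differential.
We give a short variational proof of this theorem which needs no pointwise
estimates for minimizers and no elliptic regularity. The same proof covers
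Lipschitz deformations of any bounded domain with a spectral gap.
\end{abstract}

\parskip=5pt

\section{Introduction}

Fix $p\in\,]1,\infty[$ and a bounded domain $\Omega\subset\R^n$, and write
$d_\Omega$ for the distance to $\partial\Omega$. The $L^p$ Hardy constant
$H_p(\Omega)$ is the largest $c\ge0$ for which
\begin{equation}\label{hardy}
\int_\Omega|\nabla u|^p\,dx\ge c\int_\Omega\frac{|u|^p}{d_\Omega^p}\,dx,
\qquad u\in W^{1,p}_0(\Omega).
\end{equation}
For $C^2$ domains one has $0<H_p(\Omega)\le((p-1)/p)^p$. By the work of Marcus,
Mizel and Pinchover \cite{MMP} and of Marcus and Shafrir \cite{MS}, the
constant is attained precisely when the last inequality is strict, and the
minimizer is then unique up to a factor. Lamberti and Pinchover \cite{LP}
extended this to $C^{1,\gamma}$ domains.

The dependence of $H_p(\phi(\Omega))$ on a diffeomorphism $\phi$ was studied by
Barbatis and Lamberti \cite{BL}. Their main theorem \cite[Theorem~8]{BL} says
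that, for $\Omega$ and $\phi$ of class $C^2$, this function is Fr\'echet
differentiable wherever it is smaller than $((p-1)/p)^p$, with a differential
given by a Hadamard-type formula. Their proof rests on bounds of the form
$v\le Cd^{\alpha}$ and $|\nabla v|\le Cd^{\alpha-1}$ for the minimizers of the
deformed domains, with $C$ independent of the deformation. These are obtained
by tracking the constants in \cite{MS} and applying Serrin's local estimates
and a potential estimate for the gradient. Stability of the minimizers and
directional derivatives follow, and Fr\'echet differentiability is then deduced
from the continuity of the Gateaux differential. Paschalis \cite{Pa} used the
same scheme to obtain directional derivatives when $p=2$ and the distance is
taken to a submanifold of the boundary.

Here we reprove the theorem of \cite{BL}, as Theorem~\ref{thm:diff}, without
using any minimizer of a deformed domain. An almost minimizer of a slightly
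deformed domain pulls back to an almost minimizer of the original one, so it is
enough to know that minimizing sequences of one fixed quotient converge. In
Theorem~\ref{thm:stab} we get this from a single application of Minkowski's
inequality and Rellich's theorem. A Taylor expansion along an arbitrary
sequence of deformations then gives the Fr\'echet differential directly
(Theorem~\ref{thm:had}). Smoothness of the domain serves only to verify a
spectral gap condition, so Theorem~\ref{thm:had} holds for all bounded domains
with such a gap, and with respect to the Lipschitz norm.

The proof assumes no result on Hardy inequalities; in particular, existence and
uniqueness of the minimizer are proved along the way. The individual tools are
known. That a gap restores compactness is the principle of Lions \cite{Li},
applied to Hardy weights by Smets \cite{Sm} and by Das and Pinchover \cite{DP},
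among others. On $C^{1,\gamma}$ domains with a gap, Das and Roy \cite{DR} have
recently proved quantitative stability estimates for almost minimizers. Our
inequality (\ref{tight}) is an $L^p$ form of IMS localization
\cite[Chapter~3]{CFKS} with the usual logarithmic cut-off.
Lemma~\ref{lem:gap} is a standard boundary estimate, cf.\ \cite{MMP}.
Lemma~\ref{lem:uniq} combines the convexity argument of Belloni and Kawohl
\cite{BK} with the classical logarithmic estimate for supersolutions
\cite[Chapter~3]{HKM}. From \cite{BL} we keep the pull-back to a fixed domain,
the way of differentiating the distance function, and the two-sided comparison
(\ref{sandwich}), which is the envelope argument of Danskin \cite{Da}. The
volume estimates of \cite[Section~4]{BL} are a separate result and are not
treated here.

Section 2 contains the notation, a comparison of Rayleigh quotients and the gap
condition. In Section 3 we prove the convergence of minimizing sequences and
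the differentiability theorems.

\section{Preliminaries}

Throughout, $p\in\,]1,\infty[$ and $\Omega$ is a bounded connected open set in
$\R^n$. We abbreviate $d=d_\Omega$, $H=H_p(\Omega)$,
$\|\cdot\|=\|\cdot\|_{L^p(\Omega)}$, and put
$\Omega_\delta=\{x\in\Omega: d(x)<\delta\}$. A function
$u\in W^{1,p}_0(\Omega)$ is {\em normalized} if $u\ge0$ and $\|u/d\|=1$.
Gradients of scalar functions are row vectors. For
$\psi:\overline\Omega\to\R^n$ we write
\[
\Lip(\psi)=\sup_{x\ne y}\frac{|\psi(x)-\psi(y)|}{|x-y|}.
\]

Suppose that $\eps=\Lip(\psi)\le1/2$. By Kirszbraun's theorem $\psi$ extends to
$\R^n$ with the same Lipschitz constant, and by the contraction principle
$I+\psi$ is then a bi-Lipschitz homeomorphism of $\R^n$. Thus
$\Omega^\psi=(I+\psi)(\Omega)$ is a bounded domain with boundary
$(I+\psi)(\partial\Omega)$, and for $x\in\Omega$
\begin{equation}\label{dpsi}
d_\psi(x):=d_{\Omega^\psi}(x+\psi(x))
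=\min_{b\in\partial\Omega}|x-b+\psi(x)-\psi(b)|.
\end{equation}
In particular
\begin{equation}\label{dcomp}
(1-\eps)d\le d_\psi\le(1+\eps)d.
\end{equation}
Composition with $I+\psi$ maps $W^{1,p}_0(\Omega^\psi)$ onto
$W^{1,p}_0(\Omega)$. Hence $H_p(\Omega^\psi)$ is the infimum of
$R_\psi[u]=N_\psi[u]/D_\psi[u]$ over $u\in W^{1,p}_0(\Omega)\setminus\{0\}$,
where, with $J_\psi=\det(I+\nabla\psi)>0$,
\[
N_\psi[u]=\int_\Omega|\nabla u\,(I+\nabla\psi)^{-1}|^pJ_\psi\,dx,\qquad
D_\psi[u]=\int_\Omega\frac{|u|^p}{d_\psi^p}\,J_\psi\,dx .
\]

\begin{prop}\label{prop:comp}
Let $\eps=\Lip(\psi)\le1/2$ and $\kappa=((1+\eps)/(1-\eps))^{n+p}$. Then
\[
\kappa^{-1}R_0\le R_\psi\le\kappa R_0,\qquad
\kappa^{-1}H\le H_p(\Omega^\psi)\le\kappa H .
\]
\end{prop}
{\em Proof.} The singular values of $I+\nabla\psi$ and the ratio $d_\psi/d$ lie
in $[1-\eps,1+\eps]$. So the integrands of $N_\psi$ and $D_\psi$ differ from
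those of $N_0$ and $D_0$ by factors between $(1-\eps)^n(1+\eps)^{-p}$ and
$(1+\eps)^n(1-\eps)^{-p}$. \hfill$\Box$

{\bf Definition.} The domain $\Omega$ has a {\em spectral gap} if there are
$\delta>0$ and $\Lambda>H$ such that
\begin{equation}\label{gap}
\|\nabla u\|^p\ge\Lambda\|u/d\|^p\quad
\mbox{for all $u\in W^{1,p}_0(\Omega)$ vanishing outside $\Omega_\delta$.}
\end{equation}

A spectral gap implies $H>0$. Indeed, if $\zeta\in C^\infty_c(\Omega)$ equals
$1$ on $\Omega\setminus\Omega_\delta$, then (\ref{gap}) and Poincar\'e's
inequality give, for all $u\in W^{1,p}_0(\Omega)$,
\[
\|u/d\|\le\|\zeta u/d\|+\Lambda^{-1/p}\|\nabla((1-\zeta)u)\|\le c\|\nabla u\|.
\]

\begin{lem}\label{lem:gap}
If $\Omega$ is of class $C^2$ and $H<((p-1)/p)^p$, then $\Omega$ has a spectral
gap.
\end{lem}
{\em Proof.} There is $M$ such that, for all small $\delta$, the function $d$
is $C^2$ in $\Omega_{2\delta}$, with $|\nabla d|=1$ and $|\Delta d|\le M$ there
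\cite[Section~14.6]{GT}. Multiply the identity
$-\dv(d^{1-p}\nabla d)=(p-1-d\Delta d)d^{-p}$ by $|u|^p$, where
$u\in C^\infty_c(\Omega_{2\delta})$, and integrate by parts. This gives
\[
(p-1-2M\delta)\|u/d\|^p\le p\int_\Omega|u/d|^{p-1}|\nabla u|\,dx
\le p\|u/d\|^{p-1}\|\nabla u\| .
\]
An element of $W^{1,p}_0(\Omega)$ vanishing outside $\Omega_\delta$ is a limit
of such functions $u$. By Fatou's lemma, (\ref{gap}) holds with
$\Lambda=((p-1-2M\delta)/p)^p$, which exceeds $H$ for small $\delta$.
\hfill$\Box$

\section{Differentiability of the Hardy constant}

The Lipschitz function $d$ is differentiable at almost every $x\in\Omega$. Such
an $x$ has a unique nearest point $\tau x\in\partial\Omega$, and
$\nabla d(x)=(x-\tau x)/d(x)$. For a Lipschitz map
$\psi:\overline\Omega\to\R^n$ we put
\begin{equation}\label{V}
V_\Omega\psi(x)=\frac{\nabla d(x)\cdot(\psi(x)-\psi(\tau x))}{d(x)} .
\end{equation}
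This is linear in $\psi$, and $|V_\Omega\psi|\le\Lip(\psi)$.

\begin{lem}\label{lem:dist}
Let $\eps_k=\Lip(\psi_k)\in\,]0,1/2]$ tend to zero, and define $r_k$ by
\[
d_{\psi_k}/d=1+V_\Omega\psi_k+\eps_kr_k .
\]
Then $|r_k|\le2$ and $r_k\to0$ almost everywhere in $\Omega$.
\end{lem}
{\em Proof.} The bound follows from (\ref{dcomp}). Fix a point $x$ at which $d$
is differentiable. If $a_k\in\partial\Omega$ and $a_k\to\tau x$, then
$\psi_k(a_k)-\psi_k(\tau x)=o(\eps_k)$, so Taylor's formula gives
\begin{align*}
|x-a_k+\psi_k(x)-\psi_k(a_k)|
&=|x-a_k|+\frac{x-a_k}{|x-a_k|}\cdot(\psi_k(x)-\psi_k(a_k))+O(\eps_k^2)\\
&=|x-a_k|+d(x)V_\Omega\psi_k(x)+o(\eps_k).
\end{align*}
Taking $a_k=\tau x$ and using (\ref{dpsi}) we get $\limsup r_k(x)\le0$. Next
let $a_k$ attain the minimum in (\ref{dpsi}) for $\psi_k$. Then
$(1-\eps_k)|x-a_k|\le d_{\psi_k}(x)\le(1+\eps_k)d(x)$, so every cluster point
of $(a_k)$ is a nearest boundary point to $x$, and $a_k\to\tau x$. Since
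$|x-a_k|\ge d(x)$, the same expansion yields $\liminf r_k(x)\ge0$.
\hfill$\Box$

The next two statements concern only the undeformed quotient $R_0$.

\begin{lem}\label{lem:uniq}
If $H>0$, then $R_0$ has at most one normalized minimizer, and such a minimizer
is positive almost everywhere.
\end{lem}
{\em Proof.} A normalized minimizer $u$ is a weak solution of
$-\Delta_pu=Hu^{p-1}/d^p\ge0$. Testing with $\zeta^p(u+s)^{1-p}$, where
$0\le\zeta\in C^\infty_c(\Omega)$ and $0<s<1$, and using H\"older's inequality,
we find
\[
(p-1)\|\zeta\nabla\log(u+s)\|\le p\|\nabla\zeta\| .
\]
Let $U\subset\subset\Omega$ be a smooth domain in which $u\not\equiv0$. The
functions $\log(u+s)$ are uniformly bounded on a fixed subset of $U$ of
positive measure, so by Poincar\'e's inequality they are bounded in
$W^{1,p}(U)$. Such domains $U$ exhaust $\Omega$. Letting $s\to0$ we see that
$u>0$ a.e.\ and $\log u\in W^{1,p}_{\rm loc}(\Omega)$.

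Let $v$ be another normalized minimizer, and put
$w=(u^p+v^p)^{1/p}\in W^{1,p}_0(\Omega)$ and $\theta=u^p/w^p\in\,]0,1[$. By
convexity,
\[
|\nabla w|^p
=w^p\Big|\theta\frac{\nabla u}{u}+(1-\theta)\frac{\nabla v}{v}\Big|^p
\le|\nabla u|^p+|\nabla v|^p .
\]
The right-hand side has integral $2H=H\|w/d\|^p\le\|\nabla w\|^p$, so equality
holds a.e. Strict convexity gives $\nabla\log u=\nabla\log v$. Thus $u/v$ is
constant, and $u=v$. \hfill$\Box$

\begin{thm}[Convergence of minimizing sequences]\label{thm:stab}
Suppose that $\Omega$ has a spectral gap. Then $R_0$ has a unique normalized
minimizer $v$, and every sequence of normalized functions $u_k$ with
$R_0[u_k]\to H$ converges to $v$ in the norm of $W^{1,p}_0(\Omega)$.
\end{thm}
{\em Proof.} Fix Lipschitz functions $f,g:\R\to[0,1]$ with $f^p+g^p=1$, $g=0$
on $]-\infty,0]$ and $g=1$ on $[1,\infty[$. (On $[0,1]$ one may take
$(f,g)=(1-t,t)/((1-t)^p+t^p)^{1/p}$.) With $\delta,\Lambda$ as in (\ref{gap})
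and $\sigma>0$, set
\[
\chi=f(\sigma\log(\delta/d)),\qquad \eta=g(\sigma\log(\delta/d)),\qquad
\rho=\delta e^{-1/\sigma}.
\]
Then $\chi,\eta$ are Lipschitz, $\eta=0$ outside $\Omega_\delta$, $\eta=1$ on
$\Omega_\rho$, and $(|\nabla\chi|^p+|\nabla\eta|^p)^{1/p}\le c\sigma/d$ with
$c$ independent of $\sigma$. Let $u$ be normalized. We apply (\ref{hardy}) to
$\chi u$, then (\ref{gap}) to $\eta u$, and then Minkowski's inequality to the
sum $(\chi\nabla u,\eta\nabla u)+(u\nabla\chi,u\nabla\eta)$. Since
$\chi^p+\eta^p=1$, we obtain
\begin{align}
H+(\Lambda-H)\int_{\Omega_\rho}\frac{u^p}{d^p}\,dx
&\le H\|\chi u/d\|^p+\Lambda\|\eta u/d\|^p\nonumber\\
&\le\|\nabla(\chi u)\|^p+\|\nabla(\eta u)\|^p
\le(\|\nabla u\|+c\sigma)^p.\label{tight}
\end{align}

Sequences $(u_k)$ as in the statement exist, because $R_0[|u|]=R_0[u]$. By
Rellich's theorem, any one of them has a subsequence converging to some
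$v\ge0$, weakly in $W^{1,p}_0(\Omega)$ and strongly in $L^p(\Omega)$. As $1/d$
is bounded outside $\Omega_\rho$, (\ref{tight}) gives along this subsequence
\[
\|v/d\|^p\ge\lim_{k\to\infty}
\int_{\Omega\setminus\Omega_\rho}\frac{u_k^p}{d^p}\,dx
\ge1-\frac{(H^{1/p}+c\sigma)^p-H}{\Lambda-H}.
\]
Letting $\sigma\to0$ we get $\|v/d\|\ge1$, and therefore
\[
0<H\le H\|v/d\|^p\le\|\nabla v\|^p\le\lim_{k\to\infty}\|\nabla u_k\|^p=H.
\]
Hence $v$ is a normalized minimizer and $\|\nabla u_k\|\to\|\nabla v\|$. By the
uniform convexity of $L^p$, the subsequence converges strongly. By
Lemma~\ref{lem:uniq} the limit does not depend on the subsequence, so the whole
sequence converges. \hfill$\Box$

We can now derive the Hadamard formula.

\begin{thm}\label{thm:had}
Let $\Omega$ be a bounded domain with a spectral gap and let $v$ be its
normalized minimizer. For Lipschitz maps $\psi:\overline\Omega\to\R^n$ define
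\begin{align*}
A[\psi]&=\int_\Omega\Big(|\nabla v|^p\dv\psi
-p|\nabla v|^{p-2}\nabla v\,\nabla\psi\,(\nabla v)^t\Big)dx,\\
B[\psi]&=\int_\Omega\frac{v^p}{d^p}\big(\dv\psi-pV_\Omega\psi\big)dx,
\end{align*}
the first integrand being $0$ where $\nabla v=0$. Then, as $\Lip(\psi)\to0$,
\begin{equation}\label{had}
H_p(\Omega^\psi)=H+A[\psi]-HB[\psi]+o(\Lip(\psi)).
\end{equation}
\end{thm}
{\em Proof.} For constant $\psi$ the remainder is zero. So it suffices to prove
(\ref{had}) along an arbitrary sequence $\psi_k$ with
$\eps_k=\Lip(\psi_k)\in\,]0,1/2]$ tending to zero. We write $N_k,D_k,R_k$ for
$N_{\psi_k},D_{\psi_k},R_{\psi_k}$, and $H_k=H_p(\Omega^{\psi_k})$.

Choose normalized functions $u_k$ with $R_k[u_k]\le H_k+\eps_k^2$. By
Proposition~\ref{prop:comp} we have $R_0[u_k]\to H$, so $u_k\to v$ in
$W^{1,p}_0(\Omega)$ by Theorem~\ref{thm:stab}. Moreover,
\begin{equation}\label{sandwich}
R_k[u_k]-R_0[u_k]-\eps_k^2\le H_k-H\le R_k[v]-R_0[v].
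\end{equation}
It is therefore enough to show that, for any normalized $w_k$ converging to $v$
in $W^{1,p}_0(\Omega)$,
\begin{equation}\label{claim}
R_k[w_k]-R_0[w_k]=A[\psi_k]-HB[\psi_k]+o(\eps_k).
\end{equation}

For $\xi\in\R^n$ and matrices $E$ of operator norm $|E|\le1/2$ we have,
uniformly,
\[
|\xi(I+E)^{-1}|^p\det(I+E)-|\xi|^p
=|\xi|^p\,{\rm tr}\,E-p|\xi|^{p-2}\xi E\xi^t+O(|E|^2|\xi|^p).
\]
Indeed, by homogeneity we may take $|\xi|=1$, and this is then Taylor's formula
for a smooth function on a compact set. We use it with $\xi=\nabla w_k$ and
$E=\nabla\psi_k$, so that $|E|\le\eps_k$. Since $\nabla w_k\to\nabla v$ in
$L^p$, the functions $|\nabla w_k|^{p-2}\partial_iw_k\partial_jw_k$ converge in
$L^1$ to $|\nabla v|^{p-2}\partial_iv\,\partial_jv$. Hence
\begin{equation}\label{num}
N_k[w_k]-N_0[w_k]=A[\psi_k]+o(\eps_k).
\end{equation}

Similarly, Lemma~\ref{lem:dist} gives
\[
D_k[w_k]-1=\int_\Omega\frac{w_k^p}{d^p}
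\big(\dv\psi_k-pV_\Omega\psi_k-p\eps_kr_k\big)dx+O(\eps_k^2).
\]
The bracket is $O(\eps_k)$ in $L^\infty$, and $w_k^p/d^p\to v^p/d^p$ in $L^1$
because $H>0$. So replacing $w_k$ by $v$ in the integral costs $o(\eps_k)$.
Also $\int_\Omega r_kv^p/d^p\,dx\to0$ by dominated convergence. Hence
\begin{equation}\label{den}
D_k[w_k]-1=B[\psi_k]+o(\eps_k).
\end{equation}
Finally, $A[\psi_k]$ and $B[\psi_k]$ are $O(\eps_k)$, $N_0[w_k]\to H$, and
\[
R_k[w_k]-R_0[w_k]
=\frac{N_k[w_k]-N_0[w_k]-N_0[w_k]\,(D_k[w_k]-1)}{D_k[w_k]} .
\]
Thus (\ref{claim}) follows from (\ref{num}) and (\ref{den}). \hfill$\Box$

The theorem of Barbatis and Lamberti follows by a change of reference domain.
Let ${\mathcal A}_\Omega$ be the set of $C^2$ diffeomorphisms of
$\overline\Omega$ onto its image, that is, of injective maps
$\phi\in C^2(\overline\Omega;\R^n)$ with
$\min_{\overline\Omega}|\det\nabla\phi|>0$. (Injectivity is implicit in
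\cite{BL}, where $\phi$ is called a diffeomorphism and the formula contains its
inverse $\phi^{(-1)}$.)

\begin{thm}\label{thm:diff}
Suppose that $1<p<\infty$ and that $\Omega\subset\R^n$ is a bounded $C^2$
domain. Then
\[
{\mathcal H}_\Omega=\Big\{\phi\in{\mathcal A}_\Omega:\
H_p(\phi(\Omega))<\Big(\frac{p-1}{p}\Big)^p\Big\}
\]
is an open subset of $C^2(\overline\Omega;\R^n)$ on which
$\phi\mapsto H_p(\phi(\Omega))$ is Fr\'echet differentiable. For
$\phi\in{\mathcal H}_\Omega$ and $\psi\in C^2(\overline\Omega;\R^n)$,
\begin{align}
dH_p(\phi)[\psi]={}&\int_{\phi(\Omega)}\Big(|\nabla v|^p\dv\mu
-p|\nabla v|^{p-2}\nabla v\,\nabla\mu\,(\nabla v)^t\Big)dy\nonumber\\
&+H_p(\phi(\Omega))\int_{\phi(\Omega)}\frac{v^p}{d^p_{\phi(\Omega)}}
\big(pV_{\phi(\Omega)}\mu-\dv\mu\big)dy,\label{frech}
\end{align}
where $\mu=\psi\circ\phi^{(-1)}$ and $v$ is the positive normalized minimizer
for $H_p(\phi(\Omega))$.
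\end{thm}
The function $V_{\phi(\Omega)}\mu$ is the one denoted by $V_\Omega[\phi,\psi]$
in \cite{BL}.

{\em Proof.} Let $\phi\in{\mathcal H}_\Omega$. Since $\Omega$ is of class
$C^2$, $\phi$ has a $C^2$ extension beyond $\overline\Omega$. By the inverse
function theorem and compactness, the extension is a diffeomorphism on a
neighbourhood of $\overline\Omega$. Hence $\phi^{(-1)}$ is Lipschitz on
$\phi(\overline\Omega)$, and $\phi(\Omega)$ is a $C^2$ domain, which has a
spectral gap by Lemma~\ref{lem:gap}. Any two points $x,y$ of the $C^2$ domain
$\Omega$ are joined in $\Omega$ by a path of length at most $c|x-y|$, so
\[
\Lip(\mu)\le\Lip(\phi^{(-1)})\,\Lip(\psi)
\le c'\|\nabla\psi\|_{L^\infty(\Omega)} .
\]
Now $\phi+\psi=(I+\mu)\circ\phi$. For small $\psi$ this map lies in
${\mathcal A}_\Omega$, and it lies in ${\mathcal H}_\Omega$ by
Proposition~\ref{prop:comp} applied to $\phi(\Omega)$. Thus
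${\mathcal H}_\Omega$ is open. The right-hand side of (\ref{frech}) is a
bounded linear functional of $\psi$. By Theorem~\ref{thm:had}, applied to
$\phi(\Omega)$ and $\mu$, it differs from
$H_p((\phi+\psi)(\Omega))-H_p(\phi(\Omega))$ by
$o(\|\nabla\psi\|_{L^\infty(\Omega)})$. \hfill$\Box$

\begin{rem}{\rm
The stability of minimizers \cite[Theorem~6]{BL}, which is a step of the
original proof, is now a by-product. Let $\Omega$ have a spectral gap and let
$\Lip(\psi_k)\to0$. By (\ref{dcomp}) and Proposition~\ref{prop:comp}, for large
$k$ the domain $\Omega^{\psi_k}$ has a spectral gap (with $\delta/2$ in place
of $\delta$), and hence a normalized minimizer $v_k$. The functions
$u_k=v_k\circ(I+\psi_k)$ satisfy $D_0[u_k]\to1$ and $R_0[u_k]\to H$, so
$u_k\to v$ in $W^{1,p}_0(\Omega)$ by Theorem~\ref{thm:stab}. If also
$\psi_k\to0$ uniformly, a change of variables shows that $v_k\to v$ as
distributions on $\R^n$, after extension by zero. Since
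$\int|\nabla v_k|^p\,dy=H_p(\Omega^{\psi_k})\to H$, this convergence is strong
in $W^{1,p}(\R^n)$.}
\end{rem}

\end{document}
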